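\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Non-colliding Kolmogorov diffusions and the Xu--Schwarz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
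\maketitle

\begin{abstract}
We prove that $N$ independent integrated Brownian motions, started at distinct points with arbitrary velocities, avoid each other up to time $t$ with probability at least of order $t^{-N(N-1)/8}$. This was conjectured by Xu and Schwarz in 2011. We also show that the exponent can be strictly lowered for every $N\ge3$, and that both statements extend to all Weyl chambers. The reflection principle is not available for particles with inertia. We replace it with an explicit subharmonic analogue of the Vandermonde determinant, whose subharmonicity comes from a triangle inequality for the logarithmic derivative of the Airy function. The construction also gives an explicit non-colliding system of second order, analogous to Dyson's Brownian motion.
\end{abstract}

\noindent\textbf{MSC}: 60J60, 60G15, 35K65, 82C22

\section{Introduction}

The probability that several Brownian particles on a line do not collide has long been known exactly. For particles with inertia, whose velocities rather than positions are Brownian, the decay of this probability has been studied mainly by simulation. In this article we prove the conjectured bound on its decay exponent, for every number of particles.

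The basic model is the system of \emph{vicious accelerating walkers}
\begin{equation}\label{eq:walkers}
 dX^i_t=V^i_t\,dt,\qquad dV^i_t=dB^i_t,\qquad i=1,\dots,N,
\end{equation}
where $B^1,\dots,B^N$ are independent Brownian motions and $X^1_0<\dots<X^N_0$. The system is stopped at the first time $\tau_N$ when two positions coincide. If time is read as a contour length, \eqref{eq:walkers} also describes a brush of semiflexible polymers that cannot cross (cf. \cite{Bu,XS}). For $N=2$, the probability $\PP(\tau_N>t)$ is of order $t^{-1/4}$. If the $N(N-1)/2$ pairs avoided each other independently, the exponent for $N$ particles would therefore be $N(N-1)/8$. Xu and Schwarz \cite{XS} simulated the system for $N\le10$, found $0.71\pm0.01$ instead of $3/4$ for $N=3$, and conjectured that
\begin{equation}\label{eq:conj}
 \text{the decay exponent of }\PP(\tau_N>t)\text{ is at most }\frac{N(N-1)}{8}.
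\end{equation}

We work in the following more general setting. Let $Z=(X,V)$ be the Kolmogorov diffusion in $\R^d\times\R^d$, that is, $dX_t=V_t\,dt$ and $dV_t=dB_t$ for a standard $d$-dimensional Brownian motion $B$. Its generator is
\[
 \LL=\langle v,\nabla_x\rangle+\tfrac12\Delta_v,
\]
and $\PP_z$ denotes its law when $Z_0=z=(x,v)$. Let $\A\subset\R^d$ be a set of $m\ge1$ unit vectors with two properties:
\begin{itemize}
\item[\textbf{(H.1)}] the cone $\Cc:=\{x\in\R^d:\langle\alpha,x\rangle>0\text{ for all }\alpha\in\A\}$ is not empty;
\item[\textbf{(H.2)}] if $\Pi$ is a plane spanned by two elements of $\A$, then $\A\cap\Pi$ can be listed as $\alpha_0,\dots,\alpha_{k-1}$, where $k\in\{2,3,4,6\}$ and the angle between $\alpha_i$ and $\alpha_j$ is $|i-j|\pi/k$.
\end{itemize}
Both hold when $\A$ consists of the normalized positive roots of a reduced crystallographic root system (cf. \cite[Sections 9--10]{Hu}), and $\Cc$ is then a Weyl chamber. System \eqref{eq:walkers} corresponds to $d=N$ and $\A=\{(e_j-e_i)/\sqrt2:\ i<j\}$. We study the exit time
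\[
 \tau:=\inf\{t\ge0:X_t\notin\Cc\}
\]
for starting points in $\D:=\Cc\times\R^d$. No sign condition is imposed on the initial velocity.

Earlier results on survival in a Weyl chamber fall into three groups:
\begin{itemize}
\item \emph{no inertia, any number of walls}: Brownian motion survives with probability of order $t^{-m/2}$, see \cite{KM,Fi,Gr};
\item \emph{inertia, one wall}: the order is $t^{-1/4}$, see \cite{McK,Go,Si,IW,GJW};
\item \emph{inertia, several non-orthogonal walls}: here we know only of the simulations in \cite{XS} and of the elementary comparisons recalled in Section \ref{sec:lit}.
\end{itemize}
Our main result, Theorem \ref{th:main}, belongs to the third group. It bounds the exponent by $m/4$, which is half of the Brownian value, and shows that the bound is strict as soon as two walls are not orthogonal.

The proof has three steps. We first multiply together the positive harmonic functions of the $m$ half-spaces. The product $H$ satisfies $\LL H=WH$, where $W$ is a sum of terms of both signs. We then prove that $W\ge0$. For this we express the one-wall harmonic function through a Sturm--Liouville problem, in which the required inequality becomes a comparison of potentials. Finally, we use $H$ to change measure. This turns the survival probability into a Feynman--Kac expectation with potential $W$, and the strict positivity of $W$ produces the gain in the exponent.

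Section \ref{sec:surv} introduces the function $H$, states the results and relates them to earlier work. All proofs are in Section \ref{sec:proof}.

\section{Survival estimates}\label{sec:surv}

The dilations adapted to $\LL$, and a corresponding homogeneous norm, are
\[
 D_\lambda(x,v):=(\lambda^3x,\lambda v),\quad\lambda>0,\qquad\qquad \varrho(x,v):=|x|^{1/3}+|v|.
\]
For $z=(x,v)$ and $\alpha\in\A$ we write $z_\alpha=(x_\alpha,v_\alpha):=(\langle\alpha,x\rangle,\langle\alpha,v\rangle)\in\R^2$. We also set $a^+=\max(a,0)$ and $a^-=(-a)^+$.

\subsection{A kinetic Vandermonde function}

Recall that the Airy function solves $\Ai''(y)=y\Ai(y)$ and is positive on $[0,\infty[$, and that both $\Ai$ and $\Ai'$ vanish at $+\infty$.

\begin{definition}[\bf One wall]
For $x>0$ and $v\in\R$ we set
\begin{equation}\label{eq:G}
 G(x,v):=-(6x)^{1/3}\,\frac{\Ai'}{\Ai}\left(\frac{v^2}{(6x)^{2/3}}\right),\qquad R(x,v):=v+G(x,v),
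\end{equation}
and
\begin{equation}\label{eq:h}
 h(x,v):=x^{1/6}\exp\left(\int_0^{vx^{-1/3}}\frac{d\xi}{R(1,\xi)}\right).
\end{equation}
\end{definition}

We will see in Lemmas \ref{lem:R} and \ref{lem:h} that $R>0$, that $h$ is harmonic for the one-dimensional Kolmogorov diffusion, and that $R=h/\partial_vh$.

\begin{definition}[\bf Several walls]
For $z\in\D$ we set
\begin{equation}\label{eq:HbW}
 H(z):=\prod_{\alpha\in\A}h(z_\alpha),\qquad
 b(z):=\sum_{\alpha\in\A}\frac{\alpha}{R(z_\alpha)},\qquad
 W(z):=\sum_{\{\alpha,\beta\}}\frac{\langle\alpha,\beta\rangle}{R(z_\alpha)R(z_\beta)},
\end{equation}
where the last sum runs over the unordered pairs of distinct elements of $\A$.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{th:main}
Assume {\bf(H.1)} and {\bf(H.2)}.
\begin{itemize}
\item[(i)] There is a constant $c>0$, depending only on $d$ and $\A$, such that
\begin{equation}\label{eq:main1}
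 \PP_z(\tau>t)\ge c\,\frac{H(z)}{\big(\varrho(z)+\sqrt t\,\big)^{m/2}},\qquad z\in\D,\ t>0.
\end{equation}
\item[(ii)] Suppose that the vectors of $\A$ are not pairwise orthogonal. Then there is $\delta>0$, depending only on $d$ and $\A$, such that for every $z\in\D$ and some $c_z>0$,
\begin{equation}\label{eq:main2}
 \PP_z(\tau>t)\ge c_z\,t^{-\frac m4+\delta},\qquad t\ge1.
\end{equation}
\end{itemize}
\end{theorem}

To discuss particular chambers, define the survival exponent as
\[
 \theta:=\sup_{z\in\D}\ \limsup_{t\to\infty}\frac{-\log\PP_z(\tau>t)}{\log t}.
\]
With this choice, an upper bound on $\theta$ applies to every starting point and does not presuppose that a limit exists.
\begin{itemize}
\item \textbf{[Free particles]} For $\Cc=\{x_1<\dots<x_N\}$ we have $m=N(N-1)/2$. Hence
\[
 \theta\le\frac{N(N-1)}8\quad\text{for all }N\ge2,\qquad\qquad \theta<\frac{N(N-1)}8\quad\text{for all }N\ge3.
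\]
This proves the conjecture \eqref{eq:conj}.
\item \textbf{[Particles next to an absorbing wall]} For $\Cc=\{0<x_1<\dots<x_N\}$ we have $m=N^2$. Hence $\theta<N^2/4$ for all $N\ge2$.
\item \textbf{[Planar wedges]} For a wedge of opening $\pi/k$ with $k\in\{3,4,6\}$, we have $\theta<k/4$. The simulated values for $k=3$ and $k=4$ are $0.71\pm0.01$ and $0.89\pm0.01$, see \cite{XS}.
\end{itemize}

The case of equality can be identified. For $d=m=1$ and each $z\in\D$, the quantity $t^{1/4}\PP_z(\tau>t)$ has a finite positive limit as $t\to\infty$, see \cite{IW,GJW}. If the vectors of $\A$ are pairwise orthogonal, then the processes $\langle\alpha,X\rangle$ are independent, and so $\theta=m/4$. Together with Theorem \ref{th:main}, this gives the following.

\begin{corollary}
Under {\bf(H.1)} and {\bf(H.2)} we have $\theta\le m/4$. Equality holds if and only if the vectors of $\A$ are pairwise orthogonal.
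\end{corollary}

\begin{remark}[\bf An inertial Dyson model]
The proof uses the diffusion with force $b$, which never leaves $\D$ (Proposition \ref{prop:Q}). For free particles it reads $dX^i=V^i\,dt$ and
\[
 dV^i=dB^i+\sum_{j<i}\frac{dt}{R\big(2(X^i-X^j),V^i-V^j\big)}-\sum_{j>i}\frac{dt}{R\big(2(X^j-X^i),V^j-V^i\big)}.
\]
This is a non-colliding second-order system with explicit pair forces. The search for inertial versions of Dyson's Brownian motion \cite{Dy} was suggested in \cite{XS}. For $N\ge3$ our system is not a Doob transform of \eqref{eq:walkers}: the two are related by formula \eqref{eq:FK}, in which $W$ is a positive three-body potential.
\end{remark}

\begin{remark}[\bf Scope]
We do not compute $\theta$, and the constant $\delta$ is not explicit. The restriction $k\in\{2,3,4,6\}$ is used only in \eqref{eq:cases}. Non-crystallographic reflection groups are not covered.
\end{remark}

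\subsection{Comparison with the literature}\label{sec:lit}

For Brownian motion, the reflection principle of Karlin and McGregor \cite{KM} gives the killed transition density as an alternating sum. It leads to Fisher's exponent $N(N-1)/4$ \cite{Fi}, and to the exponent $m/2$ in a general Weyl chamber \cite{Gr}. The associated harmonic function is $\prod_\alpha x_\alpha$. Its harmonicity is the identity
\begin{equation}\label{eq:dunkl}
 \sum_{\{\alpha,\beta\}}\frac{\langle\alpha,\beta\rangle}{x_\alpha x_\beta}=0,
\end{equation}
which can be checked one plane at a time, as in Dunkl \cite{Du}. We borrow this reduction to planes. The Kolmogorov diffusion reaches a wall with non-zero normal velocity, so the method of images fails for it. In Proposition \ref{prop:H}, identity \eqref{eq:dunkl} is replaced by an inequality.

The one-wall problem goes back to McKean \cite{McK} and Goldman \cite{Go}. The exponent $1/4$ was studied further by Sinai \cite{Si} and by Isozaki and Watanabe \cite{IW}. The harmonic function $h$ is not new. It is known in terms of confluent hypergeometric functions, and Groeneboom, Jongbloed and Wellner \cite{GJW} used it to condition integrated Brownian motion to stay positive. See also Burkhardt \cite{Bu}, and Denisov and Wachtel \cite{DW} for random walks. What we add is the subadditivity of $h/\partial_vh$, which becomes visible in the Airy form \eqref{eq:G}. Surveys of persistence exponents are given in \cite{AS,BMS}.

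With several walls, two elementary comparisons are available. We describe them for \eqref{eq:walkers}. If the velocities start ordered and remain so, then the positions do not collide; for such starting points this bounds the exponent by the Brownian value $N(N-1)/4$. In the other direction, distinct gaps $X^{i+1}-X^i$ have non-positive cross-covariances, so Slepian's inequality \cite{Sl} gives $\theta\ge(N-1)/4$. Because adjacent gaps are negatively correlated, that inequality does not give the product lower bound behind \eqref{eq:conj}. For three particles, these comparisons give the range $[1/2,3/2]$, and Theorem \ref{th:main} reduces it to $[1/2,3/4[$. To our knowledge, no proof of \eqref{eq:conj} was available even for $N=3$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

From now on, $C$ denotes a positive constant that depends only on $d$ and $\A$, and $C_z$ one that may also depend on $z$. Their values may change from line to line.

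We deduce the theorem from two results, which are proved in Sections \ref{sec:H} and \ref{sec:Q}.
\begin{itemize}
\item By Proposition \ref{prop:H}, we have $0<H\le C\varrho^{m/2}$. The function $W$ is continuous and non-negative on $\D$, and $W(D_\lambda z)=\lambda^{-2}W(z)$. In case (ii) it is strictly positive.
\item By Proposition \ref{prop:Q}, the equation
\begin{equation}\label{eq:SDE}
 dX_t=V_t\,dt,\qquad dV_t=b(X_t,V_t)\,dt+dB_t
\end{equation}
defines a Markov process that stays in $\D$ for all times. Its law $\Ph_z$ satisfies
\begin{equation}\label{eq:mom}
 \Eh_z\,\varrho(Z_t)\le C_1\big(\varrho(z)+\sqrt t\,\big),
\end{equation}
where $C_1$ depends only on $d$ and $m$. Moreover, for every Borel set $A\subseteq\D$,
\begin{equation}\label{eq:FK}
 \PP_z(Z_t\in A,\ \tau>t)=H(z)\,\Eh_z\left[\frac{\mathbf 1_A(Z_t)}{H(Z_t)}\exp\left(\int_0^tW(Z_s)\,ds\right)\right].
\end{equation}
\end{itemize}

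\begin{proof}[Proof of Theorem \ref{th:main} (estimate \eqref{eq:main1})]
Since $W\ge0$, formula \eqref{eq:FK} implies
\begin{equation}\label{eq:dom}
 \Eh_z\left[\frac{H(z)}{H(Z_t)}\,\mathbf 1_A(Z_t)\right]\le\PP_z(Z_t\in A).
\end{equation}
In particular, $\Eh_z[1/H(Z_t)]\le1/H(z)$. Together with \eqref{eq:mom} and $H\le C\varrho^{m/2}$, this shows that $\log H(Z_t)$ is integrable. By Jensen's inequality, its mean $f(t):=\Eh_z\log H(Z_t)$ satisfies
\begin{equation}\label{eq:f}
 \log H(z)\le f(t)\le\frac m2\log\big(\varrho(z)+\sqrt t\,\big)+C.
\end{equation}
Now take $A=\D$ in \eqref{eq:FK} and apply Jensen's inequality again, first with $W\wedge n$ in place of $W$ and then letting $n\to\infty$. We obtain
\begin{equation}\label{eq:jensen}
 \PP_z(\tau>t)\ge H(z)\exp\left(\int_0^t\Eh_zW(Z_s)\,ds-f(t)\right).
\end{equation}
Estimate \eqref{eq:main1} follows from \eqref{eq:f}, \eqref{eq:jensen} and $W\ge0$.
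\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (estimate \eqref{eq:main2})]
We show that the integral in \eqref{eq:jensen} grows at least logarithmically. For this we check that the rescaled process spends a positive fraction of logarithmic time in a fixed compact subset of $\D$. Set
\[
 K:=4(3C_1+1+m),\qquad \eta:=\frac{e^{-K}}{4m},\qquad
 \K:=\Big\{z:\ \varrho(z)\le K,\ \min_{\alpha\in\A}x_\alpha\ge\eta\Big\}.
\]
The set $\K$ is a compact subset of $\D$, so there is $\delta>0$ such that $W\ge\delta$ on $\K$. None of these objects depends on the starting point. Fix $z\in\D$ and let $t\ge t_0:=\max(1,\varrho(z)^2)$.

\smallskip
\noindent\emph{Large values.} By \eqref{eq:mom} and Markov's inequality,
\begin{equation}\label{eq:large}
 \Ph_z\big(\varrho(Z_{2t})>K\sqrt t\,\big)\le\frac{3C_1}K.
\end{equation}

\noindent\emph{Values near the walls.} Let $Y_t:=\log H(Z_{2t})-\log H(Z_t)$. The Markov property at time $t$ and \eqref{eq:dom} give, for every Borel set $A\subseteq\D$,
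\begin{equation}\label{eq:Y}
 \Eh_z\big[e^{-Y_t}\mathbf 1_A(Z_{2t})\big]\le\sup_{z'\in\D}\PP_{z'}(Z_t\in A).
\end{equation}
With $A=\D$ we get $\Eh_zY_t^-\le\Eh_ze^{-Y_t}\le1$, and therefore
\[
 \Eh_zY_t^+\le f(2t)-f(t)+1.
\]
Next take $A=\{(x,v)\in\D:\min_\alpha x_\alpha<\eta t^{3/2}\}$. Under $\PP_{z'}$, each variable $\langle\alpha,X_t\rangle$ is Gaussian with variance $t^3/3$, so its density is at most $t^{-3/2}$. Hence the right-hand side of \eqref{eq:Y} is at most $m\eta$. Splitting according to whether $Y_t\le K$ or $Y_t>K$, we find
\begin{equation}\label{eq:near}
 \Ph_z(Z_{2t}\in A)\le e^Km\eta+\frac{\Eh_zY_t^+}{K}\le\frac14+\frac{f(2t)-f(t)+1}K.
\end{equation}

\noindent\emph{Conclusion.} Outside the events in \eqref{eq:large} and \eqref{eq:near}, the point $D_{1/\sqrt t}Z_{2t}$ belongs to $\K$. There $W(Z_{2t})\ge\delta/t$ by homogeneity. Thus
\begin{equation}\label{eq:EW}
 \Eh_zW(Z_{2t})\ge\frac\delta t\left(\frac34-\frac{3C_1+1+f(2t)-f(t)}K\right),\qquad t\ge t_0.
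\end{equation}
For $T\ge t_0$, the two bounds in \eqref{eq:f} give
\[
 \int_{t_0}^T\big(f(2t)-f(t)\big)\frac{dt}t=\int_T^{2T}f(t)\frac{dt}t-\int_{t_0}^{2t_0}f(t)\frac{dt}t\le m\log T+C_z.
\]
We integrate \eqref{eq:EW} over $[t_0,T]$ and use the definition of $K$ to get
\[
 \int_0^{2T}\Eh_zW(Z_s)\,ds\ge2\int_{t_0}^T\Eh_zW(Z_{2t})\,dt\ge\delta\log T-C_z.
\]
Inserting this in \eqref{eq:jensen} and using \eqref{eq:f} proves \eqref{eq:main2} for $t\ge2t_0$. The range $1\le t\le2t_0$ is covered by \eqref{eq:main1}, after reducing $c_z$.
\end{proof}

\subsection{Preliminary results on one wall}

The following lemma is the key to the argument.

\begin{lemma}\label{lem:R}
The functions $G$ and $R$ are smooth on $]0,\infty[\,\times\R$ and homogeneous of degree one with respect to $D_\lambda$. Moreover:
\begin{itemize}
\item[(a)] $G(x,v)>|v|$, and hence $R(x,v)>2v^+$;
\item[(b)] $G$ is non-decreasing in $x$ and in $|v|$;
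\item[(c)] for all $z_1,z_2\in\,]0,\infty[\,\times\R$ and all $a_1,a_2\ge1$,
\begin{equation}\label{eq:sub}
 R(a_1z_1+a_2z_2)<a_1R(z_1)+a_2R(z_2).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Smoothness and homogeneity are clear from \eqref{eq:G}. For $x>0$ and $v\in\R$, let
\[
 u_{x,v}(s):=\frac{\Ai\big((6x)^{-2/3}(v^2+6xs)\big)}{\Ai\big((6x)^{-2/3}v^2\big)},\qquad s\ge0.
\]
The function $u=u_{x,v}$ is positive, $u$ and $u'$ vanish at infinity, and
\begin{equation}\label{eq:u}
 u''=(v^2+6xs)\,u,\qquad u(0)=1,\qquad -\frac{u'(s)}{u(s)}=G\big(x,\sqrt{v^2+6xs}\,\big).
\end{equation}
In particular, $-u'(0)=G(x,v)$. Let $w$ be a positive $C^2$ function on $[0,\infty[$ such that $w(0)=1$ and $w,w'$ are bounded, and write $w''=qw$. Integrating $(uw'-u'w)'=uw''-u''w$ gives Sturm's identity
\begin{equation}\label{eq:sturm}
 -w'(0)-G(x,v)=\int_0^\infty\big(q(s)-v^2-6xs\big)\,u(s)w(s)\,ds.
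\end{equation}
The choice $w(s)=e^{-|v|s}$ proves (a). The choice $w=u_{x',v'}$, with $x'\ge x$ and $|v'|\ge|v|$, proves (b).

For (c), write $z_i=(x_i,v_i)$ and $u_i=u_{x_i,v_i}$, and take $w=u_1u_2$. By \eqref{eq:u} and (a), we have $-u_i'/u_i>|v_i|$ on $[0,\infty[$. Therefore
\[
 q(s)=v_1^2+v_2^2+6(x_1+x_2)s+2\,\frac{u_1'(s)u_2'(s)}{u_1(s)u_2(s)}>(v_1+v_2)^2+6(x_1+x_2)s.
\]
Also $-w'(0)=G(z_1)+G(z_2)$. Identity \eqref{eq:sturm} with $(x,v)=z_1+z_2$ then yields
\[
 G(z_1+z_2)<G(z_1)+G(z_2).
\]
Since $R-G$ is linear, this is \eqref{eq:sub} for $a_1=a_2=1$. Finally, for $a\ge1$, property (b) and homogeneity give
\[
 R(ax,av)\le R(a^3x,av)=aR(x,v),
\]
and the general case follows.
\end{proof}

\begin{lemma}\label{lem:h}
The function $h$ is smooth and positive on $]0,\infty[\,\times\R$, and it satisfies
\begin{equation}\label{eq:hprop}
 v\,\partial_xh+\tfrac12\partial_{vv}h=0,\qquad \partial_v\log h=\frac1R,\qquad h(x,v)\le C\big(x^{1/3}+v^+\big)^{1/2}.
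\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=vx^{-1/3}$, $g(\xi)=G(1,\xi)$ and $r(\xi)=R(1,\xi)=\xi+g(\xi)$. Then $h=x^{1/6}\varphi(\xi)$, where $\varphi(0)=1$ and $\varphi'=\varphi/r$. The second identity in \eqref{eq:hprop} follows from $R(x,v)=x^{1/3}r(\xi)$.

The function $\mu=-\Ai'/\Ai$ solves $\mu'(y)=\mu(y)^2-y$, and $g(\xi)=6^{1/3}\mu(6^{-2/3}\xi^2)$. Hence
\[
 g'=\frac\xi3\,(g^2-\xi^2),\qquad\text{that is,}\qquad r'=1+\frac\xi3\,r\,(r-2\xi).
\]
It follows that
\[
 \varphi''=\frac{1-r'}{r^2}\,\varphi=-\frac\xi3\,\varphi+\frac{2\xi^2}3\,\varphi',
\]
and so
\[
 v\,\partial_xh+\tfrac12\partial_{vv}h=x^{-1/2}\left(\frac\xi6\,\varphi-\frac{\xi^2}3\,\varphi'+\frac12\,\varphi''\right)=0.
\]
The function $\varphi$ is increasing, so $\varphi\le\varphi(1)$ on $]-\infty,1]$. For $\xi\ge1$, the inequality $r(\xi)>2\xi$ gives $\varphi(\xi)\le\varphi(1)\,\xi^{1/2}$. This proves the upper bound on $h$.
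\end{proof}

\subsection{Subharmonicity of $H$}\label{sec:H}

We begin with the planar inequality that replaces \eqref{eq:dunkl}.

\begin{lemma}\label{lem:chain}
Let $k\ge3$ and let $\alpha_0,\dots,\alpha_{k-1}$ be unit vectors in a plane, such that the angle between $\alpha_i$ and $\alpha_j$ is $|i-j|\pi/k$. Let $z=(x,v)$ satisfy $x_{\alpha_j}>0$ for all $j$, and set $R_j:=R(z_{\alpha_j})$. Then
\[
 S(\alpha_0,\dots,\alpha_{k-1}):=\sum_{j=0}^{k-2}\frac1{R_jR_{j+1}}-\frac1{R_0R_{k-1}}>0.
\]
\end{lemma}

\begin{proof}
Set $s_j:=\sin(j\pi/k)/\sin(\pi/k)$. Then $s_0=s_k=0$, $s_1=s_{k-1}=1$, and $s_j\ge1$ for $1\le j\le k-1$. Elementary trigonometry gives
\[
 \alpha_j=s_{j+1}\,\alpha_0+s_j\,\alpha_{k-1},\qquad s_{j+1}^2-s_js_{j+2}=1.
\]
Let $\ell_j:=s_{j+1}R_0+s_jR_{k-1}$, so that $\ell_0=R_0$ and $\ell_{k-1}=R_{k-1}$. For $1\le j\le k-2$ we have $z_{\alpha_j}=s_{j+1}z_{\alpha_0}+s_jz_{\alpha_{k-1}}$, and both coefficients are at least one. Thus $R_j<\ell_j$ by \eqref{eq:sub}. On the other hand, for $0\le j\le k-2$,
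\[
 \frac{s_{j+1}}{\ell_{j+1}}-\frac{s_j}{\ell_j}=\frac{(s_{j+1}^2-s_js_{j+2})R_0}{\ell_j\ell_{j+1}}=\frac{R_0}{\ell_j\ell_{j+1}}.
\]
Summing over $j$, we conclude that
\[
 \sum_{j=0}^{k-2}\frac1{R_jR_{j+1}}>\sum_{j=0}^{k-2}\frac1{\ell_j\ell_{j+1}}=\frac1{R_0}\,\frac{s_{k-1}}{\ell_{k-1}}=\frac1{R_0R_{k-1}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:H}
The functions $H$, $b$ and $W$ are smooth on $\D$, and
\[
 0<H\le C\varrho^{m/2},\qquad \nabla_v\log H=b,\qquad \LL H=WH,\qquad W(D_\lambda z)=\lambda^{-2}W(z).
\]
If the vectors of $\A$ are pairwise orthogonal, then $W\equiv0$. Otherwise $W>0$ everywhere on $\D$.
\end{proposition}

\begin{proof}
The bound on $H$ and the formula for $\nabla_v\log H$ follow from Lemma \ref{lem:h}. The scaling of $W$ follows from that of $R$. Since $|\alpha|=1$, Lemma \ref{lem:h} also shows that each factor $z\mapsto h(z_\alpha)$ is annihilated by $\LL$. Hence only the cross terms of $\frac12\Delta_v$ remain in $\LL H$, and their sum is $WH$.

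By (H.1), two distinct elements of $\A$ are linearly independent, so they span exactly one plane. Therefore $W=\sum_\Pi W_\Pi$, where $\Pi$ runs over the planes in (H.2) and
\[
 W_\Pi=\sum_{0\le i<j\le k-1}\frac{\cos\big((j-i)\pi/k\big)}{R_iR_j}.
\]
We group the pairs with $j-i=l$ together with those with $j-i=k-l$. This gives
\begin{equation}\label{eq:cases}
 W_\Pi=\begin{cases}
 0,&k=2,\\[2pt]
 \frac12\,S(\alpha_0,\alpha_1,\alpha_2),&k=3,\\[2pt]
 \frac1{\sqrt2}\,S(\alpha_0,\alpha_1,\alpha_2,\alpha_3),&k=4,\\[2pt]
 \frac{\sqrt3}2\,S(\alpha_0,\dots,\alpha_5)+\frac12\,S(\alpha_0,\alpha_2,\alpha_4)+\frac12\,S(\alpha_1,\alpha_3,\alpha_5),&k=6.
 \end{cases}
\end{equation}
Lemma \ref{lem:chain} applies to every term $S$ in \eqref{eq:cases}. So $W_\Pi>0$ whenever $k\ge3$. Such a plane exists precisely when two distinct vectors of $\A$ are not orthogonal.
\end{proof}

\subsection{The transformed diffusion}\label{sec:Q}

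The exclusion of collisions below follows the classical Lyapunov function argument for Dyson's Brownian motion (cf. \cite{RS}).

\begin{proposition}\label{prop:Q}
For every $z\in\D$, equation \eqref{eq:SDE} has a unique strong solution started at $z$. Almost surely, this solution is defined and stays in $\D$ for all times. It is a Markov process, and it satisfies \eqref{eq:mom} and \eqref{eq:FK}.
\end{proposition}

\begin{proof}
Let $\zeta_n$ be the exit time from the set $\{\varrho<n,\ \min_\alpha x_\alpha>1/n\}$, which is open and relatively compact in $\D$. We take $n$ so large that this set contains $z$. Since $b$ is smooth on $\D$, there is a unique strong solution up to the time $\zeta:=\lim_n\zeta_n$, and it is Markov. Its generator is $\widehat\LL=\LL+\langle b,\nabla_v\rangle$.

\smallskip
\noindent\emph{No collision and no explosion.} By Proposition \ref{prop:H}, every smooth $\phi$ satisfies $\LL(H\phi)=H(\widehat\LL\phi+W\phi)$. Using this with $\phi=1/H$, and then Lemma \ref{lem:R}(a), we find
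\[
 \widehat\LL\Big(\frac1H\Big)=-\frac WH\le0,\qquad\qquad
 \widehat\LL|v|^2=d+2\sum_{\alpha\in\A}\frac{v_\alpha}{R(z_\alpha)}\le d+m.
\]
Hence, for any $T>0$, the processes
\begin{equation}\label{eq:super}
 \frac1{H(Z_{t\wedge\zeta_n})}\qquad\text{and}\qquad |V_{t\wedge\zeta_n}|^2+(d+m)(T-t\wedge\zeta_n)
\end{equation}
are non-negative supermartingales on $[0,T]$. The maximal inequality holds uniformly in $n$. Therefore $1/H(Z)$ and $V$ are almost surely bounded on $[0,\zeta\wedge T[$.

Consider a path with this property for which $\zeta\le T$. Then $X_t$ converges as $t\uparrow\zeta$. The limit cannot lie in $\Cc$, since otherwise $Z$ would remain in a compact subset of $\D$. So $\langle\alpha,X_t\rangle\to0$ for some $\alpha\in\A$. This function is positive before $\zeta$, and so there are times $t_j\uparrow\zeta$ at which its derivative $\langle\alpha,V_{t_j}\rangle$ is negative. By the last bound in \eqref{eq:hprop}, the factor of $H(Z_{t_j})$ corresponding to $\alpha$ tends to zero, while the other factors remain bounded. This contradicts the boundedness of $1/H(Z)$. Thus $\zeta=\infty$ almost surely.

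\smallskip
\noindent\emph{Estimate \eqref{eq:mom}.} The second supermartingale in \eqref{eq:super} and Fatou's lemma give $\Eh_z|V_t|^2\le|v|^2+(d+m)t$. Consequently,
\[
 \Eh_z|X_t|\le|x|+t\big(|v|+\sqrt{(d+m)t}\,\big)\le C\big(\varrho(z)+\sqrt t\,\big)^3,
\]
and \eqref{eq:mom} follows from Jensen's inequality.

\smallskip
\noindent\emph{Formula \eqref{eq:FK}.} We have $\LL\log H=W-\frac12|b|^2$. Under $\PP_z$ and for $t\le\zeta_n$, It\^o's formula therefore gives
\[
 M_t:=\frac{H(Z_t)}{H(z)}\exp\left(-\int_0^tW(Z_s)\,ds\right)
 =\exp\left(\int_0^t\langle b(Z_s),dB_s\rangle-\frac12\int_0^t|b(Z_s)|^2\,ds\right).
\]
The process $b(Z)$ is bounded up to time $\zeta_n$. By Girsanov's theorem and uniqueness for \eqref{eq:SDE}, the path stopped at $t\wedge\zeta_n$ has the same law under $M_{t\wedge\zeta_n}\PP_z$ as under $\Ph_z$. Hence
\[
 \PP_z(Z_t\in A,\ \zeta_n>t)=\Eh_z\big[\mathbf 1_A(Z_t)\,M_t^{-1}\,\mathbf 1_{\{\zeta_n>t\}}\big].
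\]
As $n\to\infty$, the events $\{\zeta_n>t\}$ increase to $\{\tau>t\}$ under $\PP_z$, and to an event of probability one under $\Ph_z$. Monotone convergence gives \eqref{eq:FK}.
\end{proof}

\end{document}
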